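\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kxs}{\mathrm{K4\times S5}}
\newcommand{\sxs}{\mathrm{S4\times S5}}
\newcommand{\ssl}{\mathrm{SSL}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\tod}{\stackrel{\Diamond}{\to}}
\newcommand{\tol}{\stackrel{L}{\to}}
\newcommand{\vX}{\underline{X}}
\newcommand{\va}{\underline{\alpha}}
\newcommand{\qacc}{q_{\mathrm{accept}}}
\newcommand{\qrej}{q_{\mathrm{reject}}}
\newcommand{\Start}{\mathit{start}}
\newcommand{\Step}{\mathit{step}}
\newcommand{\Read}{\mathit{read}}
\newcommand{\Cone}{\mathrm{Cone}}

\title{$\EXPSPACE$-Hardness of the Logics $\kxs$ and $\sxs$ and the Logic of Subset Spaces\\ by a Single Reduction}
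\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hertling and Krommes proved that satisfiability in the product logics $\kxs$ and $\sxs$ and in the subset space logic $\ssl$ is $\EXPSPACE$-hard under logspace reduction. We give a short proof in which one formula serves for all three logics. The only result assumed is the characterization of exponential space by alternating exponential time.
\end{abstract}

\bigskip

\noindent{\bf Keywords:}
products of modal logics, subset spaces, satisfiability, alternation, $\EXPSPACE$-hardness

\section{Introduction}

The subject of this article is the complexity of three bimodal logics: the products $\kxs$ and $\sxs$ and the logic $\ssl$ of subset spaces. We give a new proof of the following theorem.

\begin{theorem}[Hertling and Krommes \cite{HK2}]
\label{theorem:main}
For each of $\kxs$, $\sxs$, and $\ssl$, both satisfiability and validity are $\EXPSPACE$-hard under logspace reduction.
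\end{theorem}

In a separate paper \cite[Theorem 1.1]{HK1} the same authors decide these problems in space $2^{O(n)}$. That upper bound, which we neither use nor reprove, turns hardness into $\EXPSPACE$-completeness.

We briefly review the earlier work. Marx \cite{Marx} asked for the complexity of $\sxs$. The question appears for both products in \cite[Problem 6.67]{GKWZ}, along with his conjecture that they are $\EXPSPACE$-complete. Before \cite{HK2} the products were known to be $\mathrm{NEXPTIME}$-hard \cite[Theorem 5.42]{GKWZ}, and Krommes had shown $\ssl$ to be $\mathrm{PSPACE}$-hard; see the introduction of \cite{HK2}. The only previous proof of Theorem~\ref{theorem:main} known to us is the one in \cite{HK2}. It consists of three reductions: from Alternating Turing Machines to $\ssl$, from $\ssl$ to $\sxs$, and from $\sxs$ to $\kxs$. An appendix there adds a direct reduction to $\sxs$.

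We keep the basic mechanism of \cite{HK2}. A node of a computation tree is represented by an $\mathrm{S5}$-equivalence class. Its data are held in ``shared variables'' and are handed on through persistent variables, and left commutativity gives access to earlier nodes. The use of pairs of nodes as points, and of the combination $\Box L$ to get around persistence in $\ssl$, also comes from there. The proof becomes short through three changes.
\begin{itemize}
\item
The machine has a queue instead of a tape. It always reads what it wrote a fixed number of steps earlier, so the formula need not track the head position or find the previous visit to a cell.
\item
All shared variables are defined from one marker formula. The $\ssl$-model is then just a tree with its subtrees and its sets of siblings. No auxiliary variables or points are needed for the individual bits.
\item
To extract a computation from a model we use only properties common to the three logics. Hence no translations between the logics are needed.
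\end{itemize}
The simulation of a tape by a queue is folklore. Describing an alternating computation by constraints on pairs of nodes on a branch is not new either. It underlies the tiling games of Chlebus \cite{Chlebus} and Kiero\'nski's $\EXPSPACE$ lower bound for two-variable logic with a transitive guard \cite{Kieronski}; see also \cite{CKM}. We use no result from these three papers.

Section~\ref{section:preliminaries} defines the logics. In Section~\ref{section:preparations}, which involves no modal logic, we express acceptance by three conditions on a labeled tree. In Section~\ref{section:reduction} we express these conditions by a bimodal formula.

\section{Notations and Preliminaries}
\label{section:preliminaries}

Bimodal formulas are built from propositional variables, indexed in binary, by means of $\neg$, $\wedge$, $\Box$, and $K$. The other Boolean connectives and the operators $\Diamond:=\neg\Box\neg$ and $L:=\neg K\neg$ are abbreviations.

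By a \emph{model} we mean a nonempty set of points with a valuation of the variables, a transitive relation $\tod$, and an equivalence relation $\tol$, subject to \emph{left commutativity}:
\[ \text{if } x\tod y\tol y' \text{ then } x\tol x'\tod y' \text{ for some } x'. \]
The operator $\Box$ quantifies over all $\tod$-successors of a point, and $K$ over its $\tol$-equivalence class, which is called its \emph{cloud}. A formula is satisfiable in $\kxs$, $\sxs$, or $\ssl$ if it is true at some point of a model of the respective kind:
\begin{itemize}
\item
A \emph{$\kxs$-product model} has a set of points $W_1\times W_2$, where $W_1$ carries a transitive relation and $W_2$ an equivalence relation. The relation $\tod$ follows the former in the first component and fixes the second. The relation $\tol$ follows the latter in the second component and fixes the first. Left commutativity holds automatically.
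\item
An \emph{$\sxs$-product model} is a $\kxs$-product model in which $\tod$ is reflexive.
\item
An \emph{$\ssl$-model}, or \emph{cross axiom model} \cite{DMP}, is a model in which $\tod$ is reflexive and all variables are \emph{persistent}: if $x\tod y$ then $x$ and $y$ satisfy the same variables.
\end{itemize}
A formula is \emph{valid} in one of the logics if its negation is not satisfiable in it. For a vector $\underline{F}=(F_1,\ldots,F_m)$ of formulas, $\underline{F}(x)\in\{0,1\}^m$ denotes the vector of their truth values at the point $x$.

\section{Preparations for the Reduction}
\label{section:preparations}

From now on we fix a language $\Lambda\in\EXPSPACE$. Inputs are written $w=w_1\ldots w_n$.

\subsection{Alternating Turing Machines}

Our Alternating Turing Machines have one two-way infinite tape, a tape alphabet $\Gamma$ with blank $\#$, and a set $Q$ of states partitioned into $Q_\exists$, $Q_\forall$, $\{\qacc\}$, and $\{\qrej\}$. They start in a state $q_0$ on cell $0$, with the input in the cells $1,\ldots,n$, and they halt exactly in the states $\qacc$ and $\qrej$. Listing the available transitions, with repetitions if necessary, we describe them by functions
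\[ \delta_1,\ldots,\delta_d:(Q_\exists\cup Q_\forall)\times\Gamma\to Q\times\Gamma\times\{\mathit{left},\mathit{right}\}, \qquad d\geq 2. \]
Applying $\delta_i$ to a configuration yields its \emph{$i$-th successor}. \emph{Accepting} configurations are defined inductively. A configuration is accepting if its state is $\qacc$, or its state is in $Q_\exists$ and some successor is accepting, or its state is in $Q_\forall$ and all successors are accepting. A \emph{computation path} is a finite sequence of successive configurations beginning with the initial one.

We use the classical theorem $\EXPSPACE=\mathrm{AEXPTIME}$ \cite{CKS} for one-tape machines \cite[Proposition 3.4 and Corollary 3.6]{CS}. It provides a machine $M$ and a polynomial $p$ with natural coefficients such that, on any input $w$, all computation paths have at most $2^{p(n)}$ steps, and the initial configuration is accepting iff $w\in\Lambda$. We write
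\[ N:=p(n), \qquad S:=2^N. \]
After enlarging $p$ we may assume that $N\geq 1$ and that all computation paths have fewer than $S-n$ steps. In particular, $n<S$. We may also assume that every transition into a halting state moves right.

\subsection{Alternating Queue Machines}

An \emph{alternating queue machine} is defined in the same way, except that its transitions have no direction and its configurations are pairs of a state and a nonempty word. A step removes the first symbol of the word and appends a new one: if $\delta_i(q,a)=(r,c)$, then the $i$-th successor of $(q,a\gamma)$ is $(r,\gamma c)$. As the initial configuration on input $w$ we take
\[ (q_0,\,e_0e_1\ldots e_S), \qquad\text{where } e_0e_1\ldots e_S:=\#\,w\,\#^{S-n}. \]

\begin{lemma}
\label{lemma:queue}
There is an alternating queue machine such that, on any input $w$, all computation paths have fewer than $S^2$ steps, and the initial configuration is accepting iff $w\in\Lambda$.
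\end{lemma}

\begin{proof}
On any computation path of $M$, the visited cells together with the cells $0,\ldots,n$ form an interval of at most $S$ cells. So $M$ behaves in the same way if its tape is closed to a ring of $S+1$ cells. We write a configuration on the ring as $(q,a\gamma)$, reading rightwards from the scanned symbol $a$. Then a move to the right is a queue step.

For moves to the left we add a symbol $\$$ and, for $q\in Q_\exists\cup Q_\forall$ and $a\in\Gamma$, a state $[q,a]$ of the same type as $q$. The queue machine represents $(q,a\gamma)$ either by itself or by $([q,a],\$\gamma)$. For $a,c\in\Gamma$ its transitions are
\begin{align*}
\delta'_i(q,a):=\delta'_i([q,a],\$)&:=
\begin{cases}
(r,c) & \text{if } \delta_i(q,a)=(r,c,\mathit{right}),\\
([r,c],\$) & \text{if } \delta_i(q,a)=(r,c,\mathit{left}),
\end{cases}\\
\delta'_i([r,c],a)&:=([r,a],c).
\end{align*}
The values $\delta'_i(q,\$)$ are never used and may be arbitrary.

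Let $\delta_i(q,a)=(r,c,\mathit{left})$, and write $\gamma=\gamma'b$ with $b\in\Gamma$. From either representation of $(q,a\gamma)$ the function $\delta'_i$ leads to $([r,c],\gamma\$)$. Then $S$ steps without any choice lead to $([r,b],\$c\gamma')$. This represents $(r,bc\gamma')$, the $i$-th successor on the ring. Thus each step of $M$ becomes a step of the same type with the same choices, followed by at most $S$ deterministic steps. Acceptance is preserved, and there are at most $(S-1)(S+1)$ steps.
\end{proof}

From now on $Q$, $\Gamma$, $\delta_i$, and all computation paths refer to this queue machine. Its word always has length $S+1$ and advances by one place in each step. Hence, on every computation path,
\begin{equation}
\label{eq:queue}
\text{the first symbol at time } t \text{ is }
\begin{cases}
e_t & \text{if } t<S,\\
\text{the last symbol at time } t-S & \text{if } t\geq S.
\end{cases}
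\end{equation}

\subsection{Accepting Labelings}

A \emph{label} is a quadruple $(t,q,a,c)\in\{0,\ldots,S^2-1\}\times Q\times\Gamma\times\Gamma$. The \emph{label of a computation path} consists of its number of steps and of the state, the first symbol, and the last symbol of its final configuration. For labels $\ell=(t,q,a,c)$ and $\ell'=(t',q',a',c')$ and for $1\leq i\leq d$ we define the following conditions.
\begin{itemize}
\item
$\Start(\ell)$ says that $\ell=(0,q_0,\#,\#)$.
\item
$\Step_i(\ell,\ell')$ says that either $q=\qacc$ and $\ell'=\ell$, or $q\in Q_\exists\cup Q_\forall$ and all of the following hold:
\begin{enumerate}
\item[(i)] $t'=t+1$,
\item[(ii)] $(q',c')=\delta_j(q,a)$ for some $j$, where $j=i$ is required if $q\in Q_\forall$,
\item[(iii)] if $t'<S$ then $a'=e_{t'}$.
\end{enumerate}
\item
$\Read(\ell,\ell')$ says that if $t'=t+S$ then $a'=c$.
\end{itemize}
Note that $\Read(\ell,\ell)$ is always true. Let $T:=\{1,\ldots,d\}^*$ be the infinite $d$-ary tree, with root $\varepsilon$. We write $u\preceq v$ if $u$ is a prefix of $v$.

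\begin{definition}[Accepting Labeling]
A map $\lambda$ from $T$ to the set of labels is an \emph{accepting labeling} for $w$ if
\begin{enumerate}
\item $\Start(\lambda(\varepsilon))$,
\item $\Step_i(\lambda(v),\lambda(vi))$ for all $v\in T$ and $1\leq i\leq d$,
\item $\Read(\lambda(u),\lambda(v))$ whenever $u\preceq v$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:labeling}
There is an accepting labeling for $w$ iff $w\in\Lambda$.
\end{proposition}

\begin{proof}
Let $w\in\Lambda$. We assign to every $v\in T$ a computation path $\pi_v$ that ends in an accepting configuration. Let $\pi_\varepsilon$ be the path with no steps. If $\pi_v$ ends in the state $\qacc$, put $\pi_{vi}:=\pi_v$. Otherwise extend $\pi_v$ to $\pi_{vi}$ by the $i$-th successor if the state is universal, and by an accepting successor if it is existential. Let $\lambda(v)$ be the label of $\pi_v$. Conditions 1 and 2 hold by construction and by \eqref{eq:queue}. If $u\preceq v$ then $\pi_u$ is an initial part of $\pi_v$, so \eqref{eq:queue} also gives Condition 3.

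Conversely, let $\lambda$ be an accepting labeling. By recursion on $v$ we construct computation paths $\pi_v$ with label $\lambda(v)$. By Condition 1 we can take for $\pi_\varepsilon$ the path with no steps. Suppose that $\pi_v$ is given, and let $\lambda(v)=(t,q,a,c)$ and $\lambda(vi)=(t',q',a',c')$. If $q=\qacc$ then $\lambda(vi)=\lambda(v)$, and we put $\pi_{vi}:=\pi_v$. Otherwise $q\in Q_\exists\cup Q_\forall$, and we extend $\pi_v$ to $\pi_{vi}$ by the $j$-th successor, with $j$ as in (ii). By (i) and (ii) the label of $\pi_{vi}$ is $(t',q',a'',c')$ for some $a''$, and we have to show $a''=a'$.

If $t'<S$, both symbols are $e_{t'}$, by \eqref{eq:queue} and (iii). If $t'\geq S$, the first $t'-S$ steps of $\pi_v$ form the path $\pi_u$ for some $u\preceq v$, since the paths grow by at most one step along each edge of $T$. Then both symbols equal the last component of $\lambda(u)$, by \eqref{eq:queue} and $\Read(\lambda(u),\lambda(vi))$. This completes the construction.

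Every $\pi_v$ ends in an accepting configuration, by downward induction on its number of steps, which is less than $S^2$. Indeed, if its final state is not $\qacc$, then $\pi_{v1},\ldots,\pi_{vd}$ extend it by one step, and for a universal state they reach all successors. Taking $v=\varepsilon$ we obtain $w\in\Lambda$.
\end{proof}

\section{Reduction of Alternating Queue Machines to the Three Logics}
\label{section:reduction}

This section is devoted to the following statement.

\begin{theorem}
\label{theorem:reduction}
There is a logspace computable function $f$ from inputs to bimodal formulas with the following properties.
\begin{enumerate}
\item If $w\in\Lambda$ then $f(w)$ is satisfiable both in $\sxs$ and in $\ssl$.
\item If $f(w)$ is true at a point of any model then $w\in\Lambda$.
\end{enumerate}
\end{theorem}

Since every $\sxs$-product model is a $\kxs$-product model, $f$ reduces $\Lambda$ to each of the three satisfiability problems. Applying this to the complement of $\Lambda$, which is in $\EXPSPACE$ too, and negating the output, we reduce $\Lambda$ to each of the three validity problems. So Theorem~\ref{theorem:main} follows.

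\subsection{Construction of the Formula}

After adding unused states and symbols we can identify each of $Q$ and $\Gamma$ with $\{0,1\}^\kappa$, for a constant $\kappa$. We write $t$ with $2N$ bits $t_{2N-1},\ldots,t_0$. The labels are then exactly the bit strings of length $m:=2N+3\kappa$.

First we write $\Start$, $\Step_i$, and $\Read$ as Boolean formulas in these bits. The conditions on states and symbols alone concern a constant number of bits. Equality with a constant and equality of labels are expressed bit by bit. The equations $t'=t+2^j$, for $j=0$ and $j=N$, are expressed by
\[
\bigwedge_{h<j}(t'_h\leftrightarrow t_h)\wedge
\bigvee_{j\leq g<2N}\Bigl(\bigwedge_{j\leq h<g}(t_h\wedge\neg t'_h)\wedge\neg t_g\wedge t'_g\wedge\bigwedge_{g<h<2N}(t'_h\leftrightarrow t_h)\Bigr),
\]
and condition (iii) by
\[
\bigwedge_{s=1}^n(t'=s\to a'=w_s)\wedge
\Bigl(\Bigl(\bigwedge_{N\leq h<2N}\neg t'_h\wedge\bigwedge_{s=1}^n t'\neq s\Bigr)\to a'=\#\Bigr).
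\]
An empty conjunction stands for a fixed tautology.

The formula $f(w)$ has the variables $B$, $P$, and $\vX=(X_1,\ldots,X_m)$. We define the \emph{marker} $D$ and the \emph{shared variables} $\va=(\alpha_1,\ldots,\alpha_m)$ by
\[ D:=B\vee\Box(LP\wedge L\neg P), \qquad \alpha_k:=L(D\wedge X_k). \]
In any model $\va$ is constant on each cloud. A point should be thought of as a pair $(u,v)$ of nodes at which $\va$ shows the label of $u$ and $\vX$ shows the label of $v$. The marker singles out the diagonal $u=v$. Its first disjunct will do so in the product model, and its second disjunct in the $\ssl$-model. We define
\begin{align*}
f(w):={}&\Diamond\bigl(D\wedge\Start(\vX)\bigr)\\
&\wedge K\Box(\mathit{persistence}\wedge\mathit{sharing}\wedge\mathit{children}\wedge\mathit{ancestors}),
\end{align*}
where
\begin{align*}
\mathit{persistence}&:=\bigwedge_{k=1}^m\bigl((X_k\to\Box X_k)\wedge(\neg X_k\to\Box\neg X_k)\bigr),\\
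\mathit{sharing}&:=D\to\bigwedge_{k=1}^m(\alpha_k\leftrightarrow X_k),\\
\mathit{children}&:=D\to\bigwedge_{i=1}^d L\bigl(\Step_i(\va,\vX)\wedge\Diamond D\bigr),\\
\mathit{ancestors}&:=\Diamond D\to\Read(\va,\vX).
\end{align*}

\subsection{LOGSPACE Computability of the Reduction}

The machine being fixed, $f(w)$ is given by one fixed expression with indexed conjunctions and disjunctions whose ranges are polynomial in $n$. It can therefore be printed by a constant number of nested loops with counters of $O(\log n)$ bits. Such counters supply the indices of the variables, the bits of the numbers $s\leq n$, the position of $w_s$ in the input, and the number of closing brackets at the end of each loop. Abbreviations, including $D$ and $\alpha_k$, are fixed patterns and are expanded during printing. Hence $f$ is computable in logarithmic space.

\subsection{Construction of Two Models}

We prove the first assertion of Theorem~\ref{theorem:reduction}. Let $w\in\Lambda$. By Proposition~\ref{prop:labeling} there is an accepting labeling $\lambda$ for $w$.

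\paragraph{The product model.}
Take the product of $(T,\preceq)$ with $(T,T\times T)$. At the point $(u,v)$ let $\vX$ have the value $\lambda(v)$, let $P$ be false, and let $B$ be true iff $u=v$. This is an $\sxs$-product model. As $\tod$ is reflexive and $LP$ is false everywhere, $D$ is true exactly at the points $(v,v)$.

\paragraph{The $\ssl$-model.}
Consider the following subsets of $T$: the \emph{cones} $\Cone(u):=\{v : u\preceq v\}$ and the \emph{sibling sets} $\{u1,\ldots,ud\}$, for $u\in T$. The points are the pairs $(U,v)$ where $U$ is one of these sets and $v\in U$. Put
\begin{align*}
(U,v)\tod(U',v')&\ :\Longleftrightarrow\ U\supseteq U' \text{ and } v=v',\\
(U,v)\tol(U',v')&\ :\Longleftrightarrow\ U=U'.
\end{align*}
These are a preorder and an equivalence relation. Left commutativity holds because $(U,v)\tod(U',v)\tol(U',v')$ implies $(U,v)\tol(U,v')\tod(U',v')$. At $(U,v)$ let $\vX$ have the value $\lambda(v)$, let $B$ be false, and let $P$ be true iff the length of $v$ is even. This valuation depends only on $v$, so we have an $\ssl$-model. It is in fact a subset space in the original sense of \cite{DMP}.

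A cone contains words of even and of odd length, and a sibling set does not. Hence $D$ is false at $(U,v)$ iff some sibling set contains $v$ and is included in $U$. This is so if $U$ is itself a sibling set. It is also so if $U=\Cone(u)$ for a proper prefix $u$ of $v$. It is not so if $U=\Cone(v)$, because $d\geq 2$ and $\Cone(v)$ contains no other word of the same length as $v$. Let us write $(u,v)$ for the point $(\Cone(u),v)$. Then, again, $D$ is true exactly at the points $(v,v)$.

\paragraph{The formula holds in both models.}
From the description of $D$ we obtain two facts in either model.
\begin{enumerate}
\item[(a)]
$\Diamond D$ is true exactly at the points $(u,v)$ with $u\preceq v$. For the $\ssl$-model, note that no sibling set includes a cone.
\item[(b)]
The only point satisfying $D$ in the cloud of $(u,v)$ is $(u,u)$. Hence at $(u,v)$ the vector $\va$ has the value $\lambda(u)$, while $\vX$ has the value $\lambda(v)$.
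\end{enumerate}
Now the four formulas under $K\Box$ hold at every point. The formula $\mathit{persistence}$ holds since $\tod$ fixes the second component, and $\mathit{sharing}$ holds by (b). For $\mathit{children}$ at $(u,u)$, the point $(u,ui)$ is a witness for the $i$-th conjunct, by (a), (b), and Condition 2. The formula $\mathit{ancestors}$ holds by (a), (b), and Condition 3. Finally, $(\varepsilon,\varepsilon)$ is its own $\tod$-successor and satisfies $D\wedge\Start(\vX)$ by Condition 1. Thus $(\varepsilon,\varepsilon)\models f(w)$ in both models.

\subsection{Existence of an Accepting Labeling}

It remains to prove the second assertion of Theorem~\ref{theorem:reduction}. Here the definition of $D$ plays no role. Let $f(w)$ be true at a point $x_0$ of an arbitrary model.

Write $x\leadsto y$ if $x\tol z\tod y$ for some $z$. If $x\leadsto y$ and $y\tol y'$, then $x\leadsto y'$ by left commutativity and transitivity of $\tol$. If $x\leadsto y$ and $y\tod y'$, then $x\leadsto y'$ by transitivity of $\tod$. It follows that $\leadsto$ is transitive and that the set $G:=\{y : x_0\leadsto y\}$ is closed under $\tol$ and $\tod$. The four formulas under $K\Box$ hold throughout $G$.

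By recursion we choose for each $v\in T$ a point $y_v\in G$ that satisfies $D$. The first conjunct of $f(w)$ gives a point $y_\varepsilon\in G$ with $y_\varepsilon\models D\wedge\Start(\vX)$. Given $y_v$, the formula $\mathit{children}$ gives, for each $i$, points $z_{vi},y_{vi}\in G$ with
\begin{equation}
\label{eq:children}
y_v\tol z_{vi}\tod y_{vi}, \qquad z_{vi}\models\Step_i(\va,\vX), \qquad y_{vi}\models D.
\end{equation}
We claim that $\lambda(v):=\vX(y_v)$ defines an accepting labeling. Observe that
\begin{equation}
\label{eq:pair}
\text{if } y_u\tol z\tod y_v \text{ then } \va(z)=\lambda(u) \text{ and } \vX(z)=\lambda(v).
\end{equation}
Indeed, $\va(z)=\va(y_u)=\vX(y_u)$ by $\mathit{sharing}$ at $y_u$, and $\vX(z)=\vX(y_v)$ by $\mathit{persistence}$ at the point $z\in G$.

Condition 1 holds by the choice of $y_\varepsilon$. Condition 2 follows from \eqref{eq:children} and \eqref{eq:pair}. Condition 3 is trivial for $u=v$, so let $u$ be a proper prefix of $v$. By \eqref{eq:children} and the transitivity of $\leadsto$ there is a point $z$ with $y_u\tol z\tod y_v$. It lies in $G$ and satisfies $\Diamond D$. By $\mathit{ancestors}$ it satisfies $\Read(\va,\vX)$, and \eqref{eq:pair} yields $\Read(\lambda(u),\lambda(v))$.

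So $\lambda$ is an accepting labeling, and $w\in\Lambda$ by Proposition~\ref{prop:labeling}. This proves Theorem~\ref{theorem:reduction} and with it Theorem~\ref{theorem:main}. \qed

\begin{thebibliography}{99}

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
{\em J. ACM}, 28(1):114--133, 1981.

\bibitem{CS}
A.~K. Chandra and L.~J. Stockmeyer.
Alternation.
In {\em 17th Annual Symposium on Foundations of Computer Science}, pages 98--108. IEEE, 1976.

\bibitem{CKM}
W.~Charatonik, E.~Kiero\'nski, and F.~Mazowiecki.
Satisfiability of the two-variable fragment of first-order logic over trees.
arXiv:1304.7204, 2013.

\bibitem{Chlebus}
B.~S. Chlebus.
Domino-tiling games.
{\em J. Comput. System Sci.}, 32(3):374--392, 1986.

\bibitem{DMP}
A.~Dabrowski, L.~S. Moss, and R.~Parikh.
Topological reasoning and the logic of knowledge.
{\em Ann. Pure Appl. Logic}, 78:73--110, 1996.

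\bibitem{GKWZ}
D.~M. Gabbay, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
{\em Many-Dimensional Modal Logics: Theory and Applications}.
Elsevier, 2003.

\bibitem{HK1}
P.~Hertling and G.~Krommes.
EXPSPACE-completeness of the logics $\kxs$ and $\sxs$ and the logic of subset spaces, Part 1: ESPACE-algorithms.
arXiv:1908.03501, 2019.

\bibitem{HK2}
P.~Hertling and G.~Krommes.
EXPSPACE-completeness of the logics $\kxs$ and $\sxs$ and the logic of subset spaces, Part 2: EXPSPACE-hardness.
arXiv:1908.03509, 2019.

\bibitem{Kieronski}
E.~Kiero\'nski.
EXPSPACE-complete variant of guarded fragment with transitivity.
In {\em STACS 2002}, volume 2285 of {\em Lecture Notes in Computer Science}. Springer, 2002.

\bibitem{Marx}
M.~Marx.
Complexity of products of modal logics.
{\em J. Logic Comput.}, 9(2):197--214, 1999.

\end{thebibliography}

\end{document}
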